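# Wormald's contiguity conjecture holds for the random $d$-process with $d\le 5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wormald conjectured in 1999 that the final graph of the random $d$-process is contiguous to the uniform random $d$-regular graph. Harangi and Márton recently disproved this for $d\ge31$. We prove the conjecture for $d=2,3,4,5$. In particular, for $d=3,4,5$ the process produces a Hamiltonian graph with high probability.

## 1. Introduction

Fix $d\ge2$ and let $n\to\infty$ with $dn$ even. The *$d$-process* starts from the empty graph on $n$ vertices. At each step it joins a uniformly random pair of non-adjacent *unsaturated* vertices (vertices of degree less than $d$), until no such pair remains. Let $P_n$ be the law of the final graph and $Q_n$ the uniform law on $d$-regular graphs. Wormald [17, Conjecture 6.3] conjectured that these laws are mutually contiguous.

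**Previous results.**

- Ruciński and Wormald showed that the final graph is regular with high probability (whp) [13], and connected whp for $d\ge3$ [15].
- For $d=2$, the short cycle distribution and the probability of Hamiltonicity are known [14, 16].
- Ráth, Szőke and Warnke identified the local limit [11].
- Molloy, Surya and Warnke proved that contiguity fails for degree sequences that are not nearly regular [9].
- Harangi and Márton proved that $P_n$ and $Q_n$ are asymptotically singular for every $d\ge31$ [7].

To my knowledge, neither direction of the conjecture was known for any $d\ge2$.

**Theorem 1.** *Let $d\in\{2,3,4,5\}$. For every sequence $\mathcal E_n$ of sets of graphs, $P_n(\mathcal E_n)\to0$ if and only if $Q_n(\mathcal E_n)\to0$.*

The corresponding theorems for $Q_n$ [12, 1, 6] now give the following.

**Corollary.** *For $d\in\{3,4,5\}$ and $\varepsilon>0$, whp the final graph of the $d$-process is Hamiltonian, is $d$-connected, and has all non-trivial eigenvalues at most $2\sqrt{d-1}+\varepsilon$ in absolute value.*

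The cases $6\le d\le30$ are not settled here. The hypothesis $d\le5$ enters only through Lemma 2.

**Method.** We adapt the quarantine argument that Zotsa-Ngoufack [18] used for epidemic models. One removes a few individuals from a mean-field system, bounds their influence by a Yule process, and uses the remaining system as their environment. Here we quarantine small trees, replace their outgoing edges by "probes", and iterate. This shows that a random switching moves a truncated version of $P_n$ by only $O(n^{-1/2})$ in Hellinger distance, from which we deduce contiguity.

The pigeonhole step in Lemma 6 is a form of the pinning argument [10]. Section 6 combines Friedgut's low-degree approximation idea [5] with the principle behind small subgraph conditioning [8, 12].

**Conventions.** For finite measures let $h(M,M')=\|\sqrt M-\sqrt{M'}\|_2$. This metric contracts under Markov kernels, $h^2$ is jointly convex, and $h^2\le\|M-M'\|_1$. *Negligible* means $O(n^{-s})$ for every $s$.

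## 2. The tree process

Put
$$u(y)=\mathbb P(\mathrm{Po}(y)\le d-1),\quad g=-u',\quad \eta=g/u,\quad \tau(y)=\int_0^y\frac{dz}{u(z)},\quad \Lambda=\tau^{-1}.$$
Thus $g$ is the Gamma$(d)$ density and $\eta$ increases from $0$ to $1$. It follows that $u(y-a)\le e^au(y)$, $\tau(y)\le e^y$ and $(1+\tau(y))u(y)\asymp1$. Since $\mathbb P(\mathrm{Po}(y)\le d-2)\le(d-1)u(y)/y$, for $t\ge2$ we have
$$u(\Lambda(t))\le \frac Ct,\qquad \mathbb P(\mathrm{Po}(\Lambda(t))\le d-2)\le \frac{C}{t\log t}.\tag{1}$$
We call $\Lambda(t)$ the *level* of the time $t$.

The *tree process* assigns levels to edges and *spins* to vertices (compare [11]). A vertex whose parent edge has level $y$ receives the spin $Z=u^{-1}(\xi u(y))$, with $\xi$ uniform on $[0,1]$. Its $d-1$ child edges receive levels $\xi_iZ$, with independent uniform $\xi_i$. The child levels therefore have joint density
$$\frac{e^{-\max(y,y_1,\dots,y_{d-1})}}{(d-1)!\,u(y)}.\tag{2}$$
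The spins along a ray form a Markov chain with transition density $K(z,s)=g(s)\tau(\min(z,s))/z$.

Because $\eta$ increases, $Z-y$ is stochastically dominated by Gamma$(d)$. So for $0<s<1$, a child level $Y$ and a child spin $Z'$ satisfy
$$\mathbb E[e^{sY}\mid y]\le \frac{C_se^{sy}}{1+y},\qquad \mathbb E[e^{sZ'}\mid Z=z]\le \frac{C_se^{sz}}{1+z}.\tag{3}$$

**Lemma 2.** *Let $d\le5$. There are $\alpha\in(0,1/100)$ and $\rho<1/(d-1)$ with the following property. Let $(Z_r)$ and $(\tilde Z_r)$ be the spins along a ray, started from levels $y\le a$ and $0$ and driven by the same uniforms. Then*
$$\mathbb E\big[\log^2(Z_r/\tilde Z_r)\,e^{14\alpha\max(Z_r,\tilde Z_r)}\big]\le C_a\rho^r.$$

*Proof.* Consider one step $z\mapsto Y\mapsto Z'$ with the uniforms fixed. Then
$$J:=\frac{\partial\log Z'}{\partial\log z}=\frac{Y\eta(Y)}{Z'\eta(Z')}\in[0,1].$$
Let $\chi(z)=3+z+\epsilon z^2$, with $\epsilon=0$ for $d\le4$ and $\epsilon=1/200$ for $d=5$. Its conditional mean is
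$$\bar\chi(y):=\mathbb E[\chi(Z')\mid Y=y]=3+d+y\eta+\epsilon\big(d(d+1)+(y+d+1)y\eta\big).$$
Write $\eta=y^{d-1}/E$, where $E(y)=\sum_{j<d}(d-1)!\,y^j/j!$. Using $\eta'/\eta=(d-1)/y-E'/E$, define
$$\Pi:=E\left(\frac{(y^3\eta^2\chi)'}{y^2\eta^2}-(d-1)\bar\chi\right)=\chi\big((2d+1)E-2yE'\big)+y\chi'E-(d-1)\bar\chi E.$$
Expanding gives:

| $d$ | $\Pi(y)$ |
|---|---|
| 2 | $10+10y+3y^2$ |
| 3 | $18+22y+9y^2+2y^3$ |
| 4 | $36+60y+30y^2+6y^3+y^4$ |
| 5 | $24+168y+108y^2+28y^3+y^4+\epsilon(y^6+4y^5-12y^4-216y^3-1128y^2-2880y-2880)$ |

In each case $\Pi$ has positive coefficients and the same degree as the polynomial $\bar\chi E$. Hence $(y^3\eta^2\chi)'\ge\mu y^2\eta^2\bar\chi$ for some $\mu>d-1$. With $\Psi_0(z)=z^2\eta(z)^2\chi(z)$, this gives
$$\mathbb E[J^2\Psi_0(Z')\mid z]=\frac1z\int_0^zy^2\eta^2\bar\chi\,dy\le\frac{\Psi_0(z)}\mu.$$
Fix $\rho_0\in(1/\mu,1/(d-1))$. Note that $\mathbb E[J^2\mid z]\to0$ as $z\to0$, and that $\Psi_0$ is positive and increasing. So for small $\delta>0$ the function $\Psi=\Psi_0+\delta$ satisfies $\mathbb E[J^2\Psi(Z')\mid z]\le\rho_0\Psi(z)$ for all $z$. By the chain rule,
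$$\mathbb E\big[(\partial\log Z_r/\partial\log Z_1)^2\mid Z_1\big]\le\rho_0^{r-1}\Psi(Z_1)/\delta.$$

Let $\Delta_r=|\log(Z_r/\tilde Z_r)|$. Integrating between $\log\tilde Z_1$ and $\log Z_1$ gives $\mathbb E\Delta_r^2\le C_a\rho_0^r$. Also $\Delta_r\le\Delta_1$, which has all moments, and (3) gives $\sup_r\mathbb E(e^{Z_r/2}+e^{\tilde Z_r/2})\le C_a$.

Choose $\theta>0$ with $\rho:=\rho_0^{1-\theta}<1/(d-1)$, and then $\alpha<1/100$ with $28\alpha/\theta\le1/2$. Hölder's inequality bounds the required expectation by $C_a(\mathbb E\Delta_r^2)^{1-\theta}$. ∎

## 3. Graphs with probes

Fix a large level $b$ and put $t_0=\tau(b)$. In Sections 3–6, constants may depend on $b$ unless stated otherwise.

A *context* $\mathfrak c$ consists of an integer $n'\le n$ and levels $y_1,\dots,y_j\in[0,b]$, with $dn'-j$ even. Its *size* is $k=1+(n-n')+j$.

A *diagram* has $n'$ vertices with $d$ labelled half-edges each. Of these half-edges, $j$ distinct ones carry the *probes* $1,\dots,j$, and the others are matched into edges. In a *timed diagram*, each edge $e$ has a time $x_e>0$ and probe $i$ has time $\tau(y_i)$. Let $T_v$ be the largest time at the vertex $v$. Define the measure
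$$W_{\mathfrak c}=(d!)^{-n'}\prod_{i=1}^j\frac1{nu(y_i)}\,\exp\Big(-\frac1n\sum_{v<w}\min(T_v,T_w)\Big)\prod_e\frac{dx_e}n.\tag{4}$$

An edge is *late* if $x_e>t_0$, and *early* otherwise. A *cluster* is a component of the graph of late edges, possibly a single vertex. A timed diagram is *admissible* if it has no loops and every cluster is a tree that has at most $n^{1/20}$ vertices and satisfies
$$\sum_{e\text{ in the cluster}}\sqrt{x_e/n}\le(\log n)^{1/8}.$$
Let $M_{\mathfrak c}$ be the restriction of $W_{\mathfrak c}$ to admissible diagrams if $k\le n^{1/10}$, and let $M_{\mathfrak c}=0$ otherwise. **Distances $h$ are always taken after forgetting all times and levels.**

These measures have a dynamic description. Each pair of unsaturated vertices receives edges at rate $1/n$, with multiple edges allowed. At time $\tau(y_i)$, probe $i$ attaches to a uniformly random unsaturated vertex, with ties in time broken by index. Each vertex uses its half-edges in random order. Call this law $\mathsf P$.

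Let $U_t$ be the number of unsaturated vertices, and $U^{(i)}$ its value just before probe $i$. Put
$$\Theta=\prod_i\frac{U^{(i)}}{nu(y_i)},\qquad \hat\Lambda(t)=\frac1n\int_0^tU_s\,ds=\frac1n\sum_v\min(T_v,t).$$
Since $\int\binom{U_t}2dt=\sum_{v<w}\min(T_v,T_w)$, we have $W_{\mathfrak c}=\Theta\mathsf P$ on loopless timed diagrams.

**Lemma 3.** *The following hold under $\mathsf P$, uniformly for $k\le n^{1/10}$.*

*(a) The variable $\zeta=\sup_{t\le t_0}|U_t/n-u(\Lambda(t))|$ satisfies $\mathsf P(\zeta>x/\sqrt n)\le Ce^{-cx^2}$. Moreover $\mathbb E(\Theta-1)^2\le Ck^2/n$, and $\mathbb E[\Theta;\Theta>2]$ is negligible.*

*(b) There is an event $\mathcal G$ with negligible complement on which*
$$\Lambda(t)-\hat\Lambda(t)\le C(\log n)^{3/4}\sqrt{(1+t)/n}\qquad\text{for all }t.$$
*For $t\le n^{0.9}$, also $\mathbb E[(\Lambda(t)-\hat\Lambda(t))^2;\mathcal G]\le C(1+t)/n$.*

In particular, for large $n$, $M_{\mathfrak c}$ has mass at most 2, and $M_{\mathfrak c}\le2\mathsf P$ up to negligible mass.

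*Proof.* (a) The degree proportions have jumps $O(1/n)$, total jump rate at most $n$, and polynomial drift up to $O(1/n)$. Probes and missing vertices contribute $O(k/n)$. The limiting ODE has solution $\mathbb P(\mathrm{Po}(\Lambda(t))=i)$ for $i<d$. The bound on $\zeta$ is therefore the standard exponential martingale and Gronwall estimate [3]. The remaining claims follow because $\Theta\le C^k$ always, while $|\Theta-1|\le Ck(\zeta+k/n)$ when $\zeta\le c/k$.

(b) Let $\tilde\Lambda(t)=n^{-1}\int_0^t(U_s-1)_+\,ds$, and let $\sigma_y$ be the time at which $\tilde\Lambda$ reaches $y$. Put $V(y)=U_{\sigma_y}$. If $\sigma_y=\infty$, this means the final value of $U$, which is then at most 1.

For $|\theta|\le1$ put
$$\phi_i(z)=1+(e^{2\theta}-1)\,\mathbb P(\mathrm{Po}(y-z)<i),$$
so that $\phi_0=1$ and $\phi_i'=\phi_i-\phi_{i-1}$. Let $i_v$ be the number of free half-edges of $v$, and consider $\prod_v\phi_{i_v}(\tilde\Lambda)^{1/2}$ up to time $\sigma_y$. With $r_v=\phi_{i_v-1}/\phi_{i_v}$, its relative drift between probes is
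$$\frac1n\sum_{v<w\text{ unsaturated}}\Big(\sqrt{r_vr_w}-\frac{r_v+r_w}2\Big)\le0.$$
Each probe multiplies it by $\exp O(|\theta|u(y))$. Since $|\theta|ku\le\theta^2nu+1$, optional stopping gives
$$\mathbb Ee^{\theta(V(y)-nu(y))}\le Ce^{C\theta^2nu(y)}.\tag{5}$$

Define $y_*$ by $nu(y_*)=(\log n)^{3/2}$, and let $\xi(y)=(V(y)-nu(y))/\sqrt{nu(y)}$. By (5), $\|\xi(y)\|_2\le C$ for $y\le y_*$. Let
$$\mathcal G=\Big\{\sup_{y\le y_*}|\xi(y)|\le(\log n)^{0.6}\Big\}.$$
Its complement is negligible, by (5) on a grid of mesh $1/n$ and the monotonicity of $V$.

On $\mathcal G$ we have $\sigma_y=\int_0^yn\,dz/(V(z)-1)$ for $y\le y_*$. Hence
$$u(y)|\sigma_y-\tau(y)|\le\delta(y):=Cu(y)\int_0^y\frac{1+|\xi(z)|}{\sqrt n\,u(z)^{3/2}}\,dz.$$
Since $\int_0^yu^{-3/2}\le Cu(y)^{-3/2}$, we have $\|\delta(y)\|_2\le C/\sqrt{nu(y)}$. On $\mathcal G$, also $\delta(y)\le C(\log n)^{0.6}/\sqrt{nu(y)}=o(1)$.

The slope of $\tilde\Lambda$ after time $\sigma_{(y-1)_+}$ is at most $Cu(y)$, so $|\tilde\Lambda(\tau(y))-y|\le C\delta(y)$. As $0\le\hat\Lambda(t)-\tilde\Lambda(t)\le t/n$, both claims follow for $t\le t_*:=\tau(y_*)\asymp n(\log n)^{-3/2}$. For $t>t_*$,
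$$\Lambda(t)-\hat\Lambda(t)\le1+C\log(t/t_*)\le C\sqrt{t/t_*}.\qquad∎$$

## 4. Trading probes for marked edges

*Gluing* an ordered pair of probes replaces them by a marked oriented edge between their half-edges. Gluing is injective, so it preserves $h$.

**Lemma 4.** *For $y,z\in[0,b]$ there is a probability kernel $q_{y,z}$ from timed diagrams to their oriented edges with the following property. Fix $j$. Let $\mathfrak c^+$ be a context $\mathfrak c$ of size $k$ together with $j$ further pairs of probes $(y_i,z_i)$. After gluing these pairs,*
$$h\big(M_{\mathfrak c^+},\,M_{\mathfrak c}\otimes q_{y_1,z_1}\otimes\dots\otimes q_{y_j,z_j}\big)\le C_jk^5/\sqrt n.$$
*On the right of the comma, the marks are conditionally independent given the timed diagram.*

*Proof.* We may assume $k\le n^{1/10}/2$, since otherwise the bound is trivial.

For an early oriented edge $\ell=(v,w)$, let $T_v',T_w'$ be the values of $T_v,T_w$ after the two half-edges of $\ell$ are given the times $\tau(y),\tau(z)$. Put
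$$\psi(\ell)=\frac{\exp\big(\Lambda(T_v)-\Lambda(T'_v)+\Lambda(T_w)-\Lambda(T'_w)\big)}{t_0u(y)u(z)},\qquad\bar\psi=\frac1n\sum_{\ell\text{ early}}\psi(\ell).$$
If $T_v>t_0$ then $T'_v=T_v$. So $\psi$ is bounded and is determined by the history up to time $t_0$. Let $q_{y,z}=\psi/(n\bar\psi)$, or the uniform law if $\bar\psi=0$.

Give each glued edge an auxiliary time that is uniform on $[0,t_0]$. For vertex-disjoint marked edges $\ell_1,\dots,\ell_j$, formula (4) shows that the resulting measure is
$$W_{\mathfrak c}(d\omega)\prod_{i=1}^j\frac{\psi_i(\ell_i)}n\;e^{O(\zeta+1/n)}.\tag{6}$$
Indeed, the exponent in (4) changes by $\sum_v(\hat\Lambda(T_v)-\hat\Lambda(T_v'))+O(1/n)$. Gluing such edges does not affect admissibility.

Identity (6) also holds for histories stopped at $t_0$, with no admissibility restriction. Take $j=1$ and compare total masses, using Lemma 3(a). This gives $\mathbb E\bar\psi=1+O(k/\sqrt n)$ under $\mathsf P$.

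To bound the variance we use the Yule bound of [18]. Construct $\mathsf P$ from a Poisson clock for each pair and a random vertex ordering for each probe. A probe takes the first unsaturated vertex in its ordering. Resample one of these inputs and compare the two runs. Declare the following vertices *affected*:

- the endpoints of the resampled clock, if a clock was resampled;
- each vertex that receives a probe in either run, from that time on;
- each vertex whose clock with an affected vertex rings, from that time on.

Unaffected vertices have the same history in both runs. The number of affected vertices is dominated by a rate-one Yule process started from $2k+2$ individuals, so its second moment at $t_0$ is $O(k^2)$. Each affected vertex changes $\bar\psi$ by $O(1/n)$. A resampled clock differs on $[0,t_0]$ with probability $O(1/n)$. The Efron–Stein inequality now gives $\mathbb E(\bar\psi-1)^2\le Ck^2/n$.

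Suppose the marked edges are vertex-disjoint and every $\bar\psi_i\ge1/2$. By (6), the ratio of the two measures in the lemma is then $1+O(\zeta+1/n+\sum_i|\bar\psi_i-1|)$. All other configurations have mass $O(k^2/n)$ under both measures, by (6), Lemma 3(a) and Chebyshev's inequality. Hence $h^2\le C_jk^2/n$. ∎

## 5. The quarantine recursion

### 5.1 Gadgets

A *gadget* $\gamma$ is either a bare probe or a finite rooted tree of the following kind. Each of its $|\gamma|$ vertices has one parent half-edge and $d-1$ ordered child half-edges. Each child half-edge either leads to another vertex or ends in a probe. All probe levels lie in $[0,b]$.

Let $\mathfrak c$ be a context in which one probe, the *slot*, has no specified level. For a bare probe $\gamma$, define $M_{\mathfrak c}[\gamma]$ by filling the slot. For a tree $\gamma$, define it as follows.

1. Take the context with $|\gamma|$ fewer vertices in which the slot is replaced by the probes of $\gamma$, and sample a diagram from its measure $M$.
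2. Attach $\gamma$ at those probes.
3. Put the slot probe on the parent half-edge of the root, and randomly relabel the vertices and the half-edges at each vertex.

For a random gadget, take the mixture.

Let $w(k)=(1+k/k_0)^5$, where the constant $k_0\ge1$ is chosen below. Note that $w(k+k')\le w(k)w(k')$. Define a pseudometric on random gadgets by
$$D(\Gamma,\Gamma')=\sup_{\mathfrak c}\frac{h(M_{\mathfrak c}[\Gamma],M_{\mathfrak c}[\Gamma'])}{w(k)}.$$
It has two immediate properties.

- $D^2$ is jointly convex.
- Inserting $\Gamma$ or $\Gamma'$ at the same position of a fixed gadget $\gamma$ gives gadgets at distance at most $w(d|\gamma|)D(\Gamma,\Gamma')$.

Let $\Gamma_y$ be the following random gadget. Start the tree process at a root with parent level $y$, continue through all edges of level above $b$, and end every other edge in a probe. Write $[y]$ for the bare probe of level $y$ if $y\le b$, and for $\Gamma_y$ if $y>b$. Put $o=[0]$.

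Let $S_s(\gamma)$ be the sum of $e^{s\cdot\text{level}}$ over all child half-edges, so that $|\gamma|\le S_s(\gamma)$. If $q\ge1$, $0<sq<1$ and $b\ge b_0(s,q)$, then
$$\|S_s(\Gamma_y)\|_q\le C_{s,q}(1+y)^{-1/q}e^{sy},\tag{7}$$
with $C_{s,q}$ independent of $b$. To see this, truncate the depth and assume inductively the bound $e^{sy}$ for $y>b$. Minkowski's inequality then gives the bound $2(d-1)\|e^{sY}\|_q$. By (3), this proves (7) and closes the induction when $b$ is large. We use only finitely many pairs $(s,q)$.

Let $o_1$ be the one-vertex gadget whose probes all have level 0. With $\alpha$ from Lemma 2, define
$$H_1=\sup_{y\le b}e^{-\alpha y}D([y],o),\qquad H_2=D(o_1,o),\qquad H=H_1+H_2<\infty.$$
Our aim is to prove $H=O(n^{-1/2})$.

Given a tree gadget, change its probes to $o$ one at a time, and then collapse its vertices, starting from the leaves. This gives
$$D(\gamma,o)\le H\,w(d|\gamma|)S_\alpha(\gamma)\le CH\,S_\alpha(\gamma)^6,\tag{8}$$
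where $C$ depends only on $d$.

### 5.2 Quarantining a cluster

**Lemma 5.** *(a) For every $\varepsilon>0$, $\ \sup_yD([y],\Gamma_y)\le\varepsilon H+O_\varepsilon(n^{-1/2})$.*

*(b) Let $\mathrm{Unif}$ mark a uniformly random half-edge, and hence an oriented edge unless that half-edge carries a probe. Let $\mathfrak c^+$ be $\mathfrak c$ with an extra glued pair of probes of level 0. Then*
$$h(M_{\mathfrak c}\otimes\mathrm{Unif},\,M_{\mathfrak c^+})\le Cw(k)(H+n^{-1/2}).$$

*Proof.* We prove (a) first. We may assume $y\le b$ and $k\le n^{1/10}/2$.

*Removing the cluster.* Consider the cluster of the vertex that carries the slot probe. Call it *clean* if it carries no other probe and spans no early edge. Removing a clean cluster yields a timed gadget $\gamma$ and a timed diagram $\omega'$ in a context $\mathfrak c_\gamma$. Put $m=|\gamma|$ and $t=1+\max_{v\in\gamma}T_v$.

Let $p$ be the law of $\Gamma_y$, including its internal levels. On clean configurations,
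$$M_{\mathfrak c}[y]=p(d\gamma)\,M_{\mathfrak c_\gamma}(d\omega')\,R,\tag{9}$$
where
$$R=\mathbf 1_{\gamma\text{ admissible}}\frac{(n')_m}{n^m}\exp\Big(\sum_{v\in\gamma}(\Lambda-\hat\Lambda_{\omega'})(T_v)-\frac1n\sum_{v<w\text{ in }\gamma}\min(T_v,T_w)\Big).$$
To check this, note that $\gamma$ has $(n')_md^m$ embeddings. In (4), each internal edge contributes $dx_e/n=dy_e/(nu(y_e))$. Each boundary edge contributes $(dx_e/n)\cdot nu(y_e)=dy_e$, once the weight of its new probe is included in $M_{\mathfrak c_\gamma}$. Comparing with the product of the densities (2) gives (9).

By (7), $p$ has bounded moments $\mathbb Et^{0.95}$, $\mathbb Em^{200}$ and $\mathbb ES_\alpha^{24}$. By Hölder's inequality, $\mathbb E[m^{10}t^{0.9}]\le C$.

*An upper bound on $R$.* Put $\Sigma=\sum_{v\in\gamma}\sqrt{(1+T_v)/n}$. Admissibility gives $\Sigma\le3(\log n)^{1/8}$, and $\Sigma\le n^{-0.15}$ if $t\le n^{0.6}$. On the event $\mathcal G$ for the whole diagram,
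$$\log R\le C(\log n)^{3/4}\Sigma+\Sigma^2.$$
Hence $R\le\bar R:=2t^{1/50}$ on $\mathcal G$, for large $n$. This calculation does not use cleanliness.

*Unclean configurations.* For $m=1$, an unclean configuration has a second probe on the same vertex. This has mass $O(k/n)$.

For $m\ge2$, every $T_v$ in the cluster exceeds $t_0$, so it does not depend on the early times at $v$. Relative to (9), each internal early edge replaces a factor $b^2$ by $t_0/n$. Each old probe on the cluster replaces a factor $b$ by $1/(nu(y_i))$. The remaining diagram has mass at most 2. So the unclean mass on $\mathcal G$ is at most
$$2\,\mathbb E\Big[\bar R\big((1+C/n)^{d^2m^2+dmk}-1\big);\ m\le n^{1/20}\Big]\le Ck/n.$$

*Concentration of $R$.* With $R'=\min(R,\bar R)$, we claim that
$$\|R'-1\|_{L^2(M_{\mathfrak c_\gamma})}\le Ck\,m^{10}t^{0.9}/\sqrt n.\tag{10}$$
If $m>n^{1/20}$ or $t>n^{0.6}$, this follows from $R'\le\bar R$. Otherwise $\gamma$ is admissible, and $\log R\le o(1)$ on the event $\mathcal G$ for $\omega'$. On that event $|R'-1|\le C|\log R|$, and Lemma 3(b) gives the stronger bound $Ckm^2\sqrt{t/n}$.

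*Summing over gadgets.* Write $N_\gamma=M_{\mathfrak c}[\gamma]$ and $N=\int N_\gamma\,dp=M_{\mathfrak c}[\Gamma_y]$. Let $r_\gamma$ be the conditional mean of $R'$ given the untimed diagram. Then $r_\gamma\le\bar R$, and $r_\gamma$ satisfies (10) in $L^2(N_\gamma)$. We have shown that $M_{\mathfrak c}[y]$ differs from $N'=\int r_\gamma N_\gamma\,dp$ by mass $O(k/n)$.

Fix a large $L$. Split $N'-N=\int(r_\gamma-1)N_\gamma\,dp$ pointwise as $E_1+E_2+E_3$, according to the cases
$$t\le L;\qquad t>L,\ N_\gamma\le4N;\qquad t>L,\ N_\gamma>4N.$$
Then $N+E_1+E_2\ge0$, so
$$h(N',N)\le\|E_1/\sqrt N\|_2+\|E_2/\sqrt N\|_2+\|E_3\|_1^{1/2}.$$
By Cauchy–Schwarz and (10),
$$\|E_1/\sqrt N\|_2^2\le\int_{t\le L}\|r_\gamma-1\|^2_{L^2(N_\gamma)}\,dp\le C_Lk^2/n.$$
By Minkowski's inequality and (10),
$$\|E_2/\sqrt N\|_2\le2\int\|r_\gamma-1\|_{L^2(N_\gamma)}\,dp\le Ck/\sqrt n.$$
By (8), $N_\gamma(N_\gamma>4N)\le4h(N_\gamma,N)^2\le Cw(k)^2H^2S_\alpha(\gamma)^{12}$. Therefore
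$$\|E_3\|_1\le Cw(k)^2H^2\,\mathbb E[\bar RS_\alpha^{12};\,t>L].$$
The last expectation tends to 0 as $L\to\infty$, uniformly in $y\le b$. This proves (a).

For (b), remove the cluster of the vertex that owns the marked half-edge. Formula (9) holds with prefactor $(n'-1)_{m-1}/n^{m-1}$, and the $d$ levels at the root now have density $e^{-\max}/d!$. Equivalently, the marked edge has a level $Y$ of density $u/d$, with conditionally independent gadgets $\Gamma_Y$ and $[Y]$ on its two sides.

The same moment bounds hold. The replacements that prove (8) show that each $N_\gamma$ is within $Cw(k)HS_\alpha^6$ of $M_{\mathfrak c^+}$. So the argument above applies, and the triangle inequality gives (b). ∎

### 5.3 Squared distances add

**Lemma 6.** *Let $\omega$ be distributed according to a finite measure, and let $G$ be a function of $\omega$ with finitely many values. Let $q_i^0,q_i^1$, for $i\le m$, be kernels from $\omega$ to a finite set. All samples from these kernels are conditionally independent given $\omega$.*

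*Suppose that changing the kernel of one sample from $q_i^0$ to $q_i^1$ moves the joint law of $G$, that sample, and any list of at most $m^2$ further samples by at most $h_i$.*

*Let $N^\beta$ be the law of $(G,\ell_1,\dots,\ell_m)$ with $\ell_i\sim q_i^\beta$. Then $h(N^0,N^1)^2\le8\sum_ih_i^2$.*

*Proof.* By homogeneity, assume the measure is a probability. Let $B_i$ be independent Bernoulli$(p)$ variables, independent of $\omega$, and let $\ell_i\sim q_i^{B_i}$. Let $\mathcal F_s$ be generated by $G$ and $s$ conditionally independent copies of $(\ell_1,\dots,\ell_m)$, each with fresh hidden bits. Put
$$X_i^s=\mathbb E[B_i-p\mid\mathcal F_s,\ell_i],\qquad Y_i^s=\mathbb E[B_i-p\mid\mathcal F_s,\ell_1,\dots,\ell_m].$$
The samples $(\ell_j)_{j\ne i}$ can be replaced by part of a fresh copy. Hence $\|X_i^s\|_2\le\|Y_i^s\|_2\le\|X_i^{s+1}\|_2$.

Let $P^0,P^1$ be the laws of $(\mathcal F_s,\ell_i)$ given $B_i=0,1$. For $s\le m$, Cauchy–Schwarz and the hypothesis give
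$$\|X_i^s\|_2^2=p^2(1-p)^2\sum\frac{(P^1-P^0)^2}{pP^1+(1-p)P^0}\le p(1-p)h_i^2.$$
Put $S=p(1-p)\sum h_i^2$. By telescoping, some $s<m$ has $\sum_i\|Y_i^s-X_i^s\|_2^2\le S/m$. Fix this $s$ and drop it from the notation.

For $i\ne j$ we have $\mathbb E[Y_iX_j]=\mathbb E[(B_i-p)X_j]=0$. So $x=\|\sum Y_i\|_2$ satisfies
$$x^2=\sum_i\|X_i\|_2^2+\Big\langle\sum Y_i,\sum(Y_i-X_i)\Big\rangle\le S+x\sqrt S,$$
and thus $x^2\le3S$.

The score of $(G,\ell_1,\dots,\ell_m)$ with respect to $p$ is a conditional expectation of $\sum Y_i/(p(1-p))$. Its Fisher information is therefore $I(p)\le3\sum h_i^2/(p(1-p))$. Finally,
$$h(N^0,N^1)\le\frac12\int_0^1\sqrt{I(p)}\,dp\le\frac{\pi\sqrt3}2\Big(\sum h_i^2\Big)^{1/2}.\qquad∎$$

**Lemma 7.** *Fix a gadget shape $\gamma$ with $m$ probe positions. Let $(\beta_i)$ and $(\beta_i')$ each be a family of independent random bare probes. If $k_0$ is large in terms of $\gamma$, then uniformly in these families,*
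$$D(\gamma(\beta),\gamma(\beta'))\le6\Big(\sum_iD(\beta_i,\beta_i')^2\Big)^{1/2}+O(n^{-1/2}).$$

*Proof.* Fix a context and consider the diagram before $\gamma$ is attached. Add $m$ or $m+1$ dummy probes of level 0, whichever number is even. By Lemma 4, gluing the dummies to each other and forgetting the marks recovers the original measure up to $O(k^5/\sqrt n)$. It therefore suffices to compare the two measures with dummies.

Now glue the $i$th probe to the $i$th dummy instead, keeping any leftover dummy in the context. By Lemma 4, up to the same error the two measures become $N^0$ and $N^1$ of Lemma 6, with $q_i^0=\mathbb Eq_{\beta_i,0}$ and $q_i^1=\mathbb Eq_{\beta_i',0}$.

A third use of Lemma 4 turns the extra samples into extra probes. We may therefore take
$$h_i=w(k+C_\gamma)D(\beta_i,\beta_i')+O(k^5/\sqrt n).$$
Choose $k_0$ with $w(C_\gamma)\le2$ and apply Lemma 6. ∎

### 5.4 Closing the recursion

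**Proposition 8.** *For every sufficiently large $b$, and $k_0$ large in terms of $b$, we have $H=O(n^{-1/2})$.*

*Proof.* Write $X\preceq Y$ if $X\le Y+\varepsilon H+O_\varepsilon(n^{-1/2})$ for every $\varepsilon>0$. Lemma 5(a) says that $D([y],\Gamma_y)\preceq0$, uniformly in $y$. In this proof, constants written $C$ or $C_a$ do not depend on $b$ or $k_0$. The symbol $o_b(1)$ denotes a quantity that tends to 0 as $b\to\infty$, uniformly in $k_0$ and $n$.

*Step 1: reduction to bounded levels.* Take $k_0$ so large that $\|w(d|\Gamma_y|)\|_4\le2$ for all $y\le b$. By (7) and (8),
$$D([y],o)\preceq CH(1+y)^{-1/4}e^{\alpha y}\qquad(y\le b).\tag{11}$$
Also $H_2\preceq D(o_1,\Gamma_0)\le CH_1+o_b(1)H$. For the last inequality, change the probes one by one when all child levels of the root are at most $b$, and use (8) and Cauchy–Schwarz otherwise.

Thus $H\preceq CH_1$ for large $b$. By (11), there is a constant $a$, independent of $b$, such that
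$$H\preceq C\sup_{y\le a}D([y],o).\tag{12}$$

*Step 2: a Lipschitz bound.* For $z\le b$ let $\langle z\rangle$ be a bare probe with level uniform on $[0,z]$. Let $\Phi_s$ be the gadget grown like $\Gamma_y$, but from a root of spin $s$. By (7) and (8), $D(\Phi_s,o)\le CHe^{6\alpha s}$. By Lemma 5(a),
$$D\Big(\langle z\rangle,\int K(z,s)\Phi_s\,ds\Big)\preceq0.$$
Since $z\tau'(z)/\tau(z)\le C(1+z)$, the densities $K=K(z,\cdot)$ and $K'=K(z',\cdot)$ satisfy
$$|K-K'|\le\delta(K+K'),\qquad\delta=C(1+\max(z,z'))\,|\log(z/z')|.$$
For nonnegative numbers $m_s$ and $m_*$, this implies
$$\Big(\sqrt{\textstyle\int Km_s}-\sqrt{\textstyle\int K'm_s}\Big)^2\le4\delta^2\int(K+K')(\sqrt{m_s}-\sqrt{m_*})^2.$$
To verify it, let $\sqrt{\bar m}$ be the mean of $\sqrt{m_s}$ under $(K+K')/2$. Apply Cauchy–Schwarz to $\int(K-K')(m_s-\bar m)$, and use the fact that the mean minimises squared deviation.

Apply this inequality to each diagram, with $m_s=M_{\mathfrak c}[\Phi_s]$ and $m_*=M_{\mathfrak c}[o]$. Together with (3), it gives
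$$D(\langle z\rangle,\langle z'\rangle)\preceq CH\,|\log(z/z')|\,e^{7\alpha\max(z,z')}\qquad(z,z'\le b).\tag{13}$$

*Step 3: contraction.* Fix $r$. Let $\Gamma_y^r$ consist of $r$ full generations of vertices of the tree process, with the gadget $[Y]$ on each of the $(d-1)^r$ outgoing edges, where $Y$ is the level of that edge.

This gadget arises from $[y]$ by finitely many replacements of some $[Y]$ by $\Gamma_Y$. At each replacement, the factor $w$ from the rest of the gadget is bounded in $L^2$, by (7). Hence $D([y],\Gamma_y^r)\preceq0$ for $y\le a$.

Couple $\Gamma_y^r$ and $\Gamma_0^r$ through the same uniforms, and condition on the spins in generation $r$. If these are all at most $b$, apply Lemma 7 and (13). The complementary event contributes $o_b(1)H$ for fixed $r$, by (7), (8) and Cauchy–Schwarz. Lemma 2 then gives
$$\sup_{y\le a}D([y],o)\preceq\big(C_a((d-1)\rho)^{r/2}+o_b(1)\big)H.$$
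Choose $r$, then $b$, then $k_0$ sufficiently large. By (12), $H\preceq H/2$, which proves the proposition. ∎

## 6. From switching stability to contiguity

Let $M$ be the measure with $n$ vertices and no probes. Let $\mathbb Q$ be the uniform law on matchings of the $N=dn$ half-edges, and put $f=(dM/d\mathbb Q)^{1/2}$.

By Proposition 8 and two applications of Lemma 5(b), $M\otimes\mathrm{Unif}\otimes\mathrm{Unif}$ is within $O(n^{-1/2})$ of the measure with four probes of level 0, glued in pairs. That measure is invariant under exchanging the first and third probes. After gluing, this exchange is a switching of the two marked edges. Therefore
$$\frac1{N^2}\sum_{i,j}\|f-f\circ(i\,j)\|^2_{L^2(\mathbb Q)}\le\frac Cn,\tag{14}$$
where $(i\,j)$ transposes two half-edges.

**Proposition 9.** *Let $b$ be large. If $\mathbb Q(\mathcal E_n)\to0$, then $M(\mathcal E_n)\to0$. If $\liminf M(\text{simple})>0$, the converse holds for sets of simple graphs.*

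*Proof.* Let $X_\ell$ count the $\ell$-cycles. Under $\mathbb Q$, these counts converge to independent Poisson variables with positive means. Also under $\mathbb Q$, any fixed graph with more edges than vertices is absent whp [1].

*Small subgraphs under $M$.* By Lemma 3(a), at least 90% of the edges are early, except on mass $o(1)$. Switch two early edges and give their times to the two new edges. If no loop results, this preserves admissibility and changes (4) by a bounded factor.

Consider a copy of a fixed connected graph $F$, and let $j=e(F)-v(F)+1$. Its late edges form a forest, so the copy has a spanning tree whose $j$ complementary edges are all early. Switch these with $j$ early edges elsewhere.

There are at least $(cn)^j$ ways to do this. There are at most $Cn$ ways to reverse it, because the spanning tree survives. So, off the exceptional set, the $M$-integral of the number of copies is $O(n^{1-j})$. Thus under $M$ too, the cycle counts are tight and fixed graphs with more edges than vertices are absent up to mass $o(1)$.

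*Low-degree approximation.* The average of all transpositions acts on the irreducible representation $\lambda$ of $S_N$ by a scalar. This scalar is the sum of the contents of $\lambda$ divided by $\binom N2$ [4], which is at most $(\lambda_1-1)/(N-1)$. Let $f_L$ be the projection of $f$ onto the components with $\lambda_1\ge N-L$. By (14),
$$\|f-f_L\|_2^2\le C/L.\tag{15}$$

By the branching rule, these components are spanned by functions invariant under the pointwise stabiliser of some set of $L$ half-edges. Such a function depends only on the edges inside that set. The function $f_L$, like $f$, is invariant under relabelling the vertices and the half-edges at each vertex. By averaging, $f_L$ is a linear combination of embedding counts $X_F$ of multigraphs $F$ with at most $L$ edges.

In a regular multigraph, if $F$ has an isolated vertex or a leaf, then $X_F$ is a linear combination of counts with fewer vertices. To see this, extend an embedding of the rest of $F$ in all possible ways and subtract the non-injective extensions. So we may assume that each $F$ has minimum degree at least 2.

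Let $\mathcal S$ be the event that no subgraph with at most $2L$ edges has more edges than vertices. On $\mathcal S$, only disjoint unions of cycles contribute. Hence $f_L$ is constant on each *cell* $\mathcal S\cap\{(X_1,\dots,X_L)=x\}$.

*First implication.* Each cell has positive limiting $\mathbb Q$-probability, so $f_L$ is bounded on it. Finitely many cells cover all but an arbitrarily small part of the mass of $M$. If $\mathbb Q(\mathcal E_n)\to0$, then (15) gives $\limsup M(\mathcal E_n)\le C/L$ for every $L$.

*Converse.* Suppose that along a subsequence, sets $\mathcal E_n$ of simple graphs satisfy $\mathbb Q(\mathcal E_n)\ge\varepsilon$ and $M(\mathcal E_n)\to0$. Restrict both measures to simple graphs. Along a further subsequence, the laws of $(X_3,X_4,\dots)$ converge to finite measures $M_\infty\ne0$ and $\mathbb Q_\infty$. The measure $\mathbb Q_\infty$ is a multiple of a product Poisson law. The first implication gives $M_\infty\ll\mathbb Q_\infty$.

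We claim that for $3\le\ell\le L$ and every cylinder value $x=(x_3,\dots,x_L)$,
$$c_\ell M_\infty(x)\le(x_\ell+1)M_\infty(x+e_\ell)\le C_\ell M_\infty(x),\tag{16}$$
with constants independent of $L$ and $x$.

Take a path $v_0\dots v_{\ell+1}$ whose first and last edges are early. Switch those edges to $v_1v_\ell$ and $v_0v_{\ell+1}$. Except on mass $o(1)$, there are at least $c_\ell n$ such paths whose $2L$-neighbourhood is a tree. For each of them, the switching changes $x$ to $x+e_\ell$. There are never more than $C_\ell n$ paths.

In the other direction, every $\ell$-cycle has an early edge, which can be switched with an early edge far from all short cycles. Except on mass $o(1)$, this gives at least $c_\ell(x_\ell+1)n$ reverse switchings. There are never more than $C_\ell(x_\ell+1)n$. Double counting proves (16).

By (16), the set $\{dM_\infty/d\mathbb Q_\infty>0\}$ is almost surely invariant under changing any one coordinate. Kolmogorov's zero–one law shows that it has full measure.

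By martingale convergence, there is $\delta>0$ with the following property for all large $L$. Some finite family of cells, each with $M_\infty(x)/\mathbb Q_\infty(x)>\delta^2$, covers the simple graphs up to $\mathbb Q$-mass $\varepsilon/2$ for large $n$. Replacing $f$ on each cell by its root mean square changes it by at most $2\|f-f_L\|_2$ in $L^2$. Therefore
$$\liminf M(\mathcal E_n)^{1/2}\ge\delta\sqrt{\varepsilon/2}-2\sqrt{C/L}.$$
This is positive for large $L$, a contradiction. ∎

## 7. Return to the $d$-process

Run the $d$-process in continuous time, with a Poisson clock of rate $1/n$ on each pair, and label the half-edges at random. On regular outcomes its law is $e^{\Xi}W$ restricted to simple graphs. Here $W$ is (4) with $n$ vertices and no probes, and
$$\Xi=\frac1n\int_0^\infty\#\{\text{edges with both ends unsaturated at time }t\}\,dt\ \ge0.\tag{17}$$

**Lemma 10.** *For every $\varepsilon>0$ there is $B$ such that, for all sufficiently large $b$, the outcome is regular, is admissible and has $\Xi\le B$ with probability at least $1-\varepsilon-o(1)$.*

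*Proof.* Constants in this proof do not depend on $b$.

*A good event.* For a large constant $A$, let $\mathcal A$ be the event that the outcome is regular, that $U_t\le An/t$ for all $t$, and that $\hat\Lambda\ge\Lambda-C_A$ on $[0,An]$. On $\mathcal A$ the process ends by time $An$. We claim that $\mathcal A$ has probability at least $1-\varepsilon/3-o(1)$ for suitable $A$ and $C_A$.

Regularity holds whp by [13]. When $j$ edges are missing and the process is not stuck, $U\le2j$ and at least $cj^2$ pairs are available. That state is therefore left by time $Cn\sum_{i\ge j}E_i/i^2$, where the $E_i$ are independent standard exponentials. The bound on $U_t$ follows because $\sup_jj\sum_{i\ge j}E_i/i^2<\infty$ almost surely.

Next, (5) remains true for $\theta<0$, since then $r_v\ge1$ and forbidding pairs only lowers the drift. So with probability close to 1, $V(y)\ge nu(y)/2$ at every integer $y$ for which $nu(y)$ exceeds a large constant. Let $y_1$ be the last such integer. Then $\sigma_y\le6\tau(y)$ for $y\le y_1$, so $\hat\Lambda(t)\ge\min(\Lambda(t/6),y_1)$. Since $\tau(y_1)\asymp n$ and $\Lambda'(t)\le C/t$, the claim follows.

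*A subgraph bound.* Fix a graph $F$ on $s$ specified vertices. Fix edge times $x_e$, deadlines $m_v\in[\max_{e\ni v}x_e,\,An]$ and integers $j_v$. Insert clock rings at the times $x_e$. Consider the event that $\mathcal A$ holds, all these rings are accepted, and before time $m_v$ each $v$ is unsaturated and gains at most $j_v$ edges outside $F$. We claim that its probability is at most
$$C^s\prod_v\mathbb P(\mathrm{Po}(\Lambda(m_v))\le j_v).\tag{18}$$

Call $v\in F$ *active* before time $m_v$, and let $a_t$ count the active vertices. The event is empty unless $a_t\le\min(s,An/t)$ for all $t$, in which case $n^{-1}\int a_t^2\,dt\le2As$.

For each $v\in F$, count the edges from $v$ to non-active vertices that are formed while $v$ is active. These counting processes have no common jumps. By Meyer's theorem [2], they become independent unit Poisson processes when time-changed by their compensators.

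On our event, each has intensity at least $(U_t-a_t-d)/n$. So its compensator at $m_v$ is at least $\Lambda(m_v)-\delta_v$, where the $\delta_v$ are deterministic and $\sum_v\delta_v\le Cs$. Since $\mathbb P(\mathrm{Po}((y-\delta)_+)\le j)\le e^\delta\mathbb P(\mathrm{Po}(y)\le j)$, this proves (18).

By the Mecke formula, expected subgraph counts on $\mathcal A$ are bounded by integrating (18) against $n^s\prod_e(dx_e/n)$.

*The variable $\Xi$.* Apply (18) to a single edge, with $m_v=t$ and $j_v=d-2$. By (1),
$$\mathbb E[\Xi;\mathcal A]\le C\int_0^\infty t\,\mathbb P(\mathrm{Po}(\Lambda(t))\le d-2)^2\,dt<\infty.$$
Markov's inequality gives $B$, at a cost of $\varepsilon/3$.

*Admissibility.* Let $\kappa$ be the operator on $L^2[t_0,An]$ with kernel $1/(m\log m)$, where $m=\max(x,x')$. Its squared Hilbert–Schmidt norm is at most $2/\log t_0$.

In (18), take $m_v=\max_{e\ni v}x_e$ and $j_v=d-\deg_Fv$. By (1), a vertex of degree two contributes at most $C\kappa(x,x')$, and an endpoint contributes at most $C/x$.

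The expected number of late cycles on $\mathcal A$ is thus at most $\sum_{\ell\ge3}(C\|\kappa\|_{HS})^\ell$. This is below $\varepsilon/3$ for large $b$.

The expected number of late paths with $\ell$ edges is at most $Cn(C\|\kappa\|)^{\ell-1}$. For large $b$, whp on $\mathcal A$ there is no such path with $\ell=\lfloor\log n/(40\log d)\rfloor$. Every cluster then has at most $n^{1/20}$ vertices.

Finally, give a late path the weight $\sqrt{x_ex_{e'}}/n$, where $e\ne e'$ are its end edges. Let $\varphi(x)=x^{-1/2}$, so that $\kappa\varphi(x)\le4x^{-1/2}/\log x$. Then $\langle\varphi,\kappa\varphi\rangle=O(\log\log n)$ and $\|\kappa\varphi\|_2=O(1)$. The expected total weight on $\mathcal A$ is at most
$$\sum_{\ell\ge2}C^{\ell+1}\langle\varphi,\kappa^{\ell-1}\varphi\rangle=O(\log\log n).$$
For a tree cluster, the sum $\Sigma=\sum_e\sqrt{x_e/n}$ satisfies $\Sigma^2\le\sqrt A\,\Sigma+2\cdot(\text{total weight})$. So, apart from further probability $o(1)$, every cluster has $\Sigma\le(\log n)^{1/8}$. ∎

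**Proof of Theorem 1.** Conditioned on simplicity, $\mathbb Q$ induces $Q_n$, and $\mathbb Q(\text{simple})$ is bounded away from zero [1]. Fix $\varepsilon\in(0,1/2)$. Choose $B$ and $b$ so that Lemma 10 and Proposition 9 apply. By (17) and Lemma 10, every set $\mathcal E$ of simple graphs satisfies
$$M(\mathcal E)\le P_n(\mathcal E)\le e^BM(\mathcal E)+\varepsilon+o(1).$$
In particular, $\liminf M(\text{simple})>0$.

If $P_n(\mathcal E_n)\to0$, then $M(\mathcal E_n)\to0$, and Proposition 9 gives $Q_n(\mathcal E_n)\to0$.

If $Q_n(\mathcal E_n)\to0$, then Proposition 9 gives $M(\mathcal E_n)\to0$, so $\limsup P_n(\mathcal E_n)\le\varepsilon$. Since $\varepsilon$ is arbitrary, $P_n(\mathcal E_n)\to0$. ∎
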